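\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\spinc}{spin$^c$~}
\newcommand{\gsh}{g^0_{\rm sh}}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}
\DeclareMathOperator{\SWF}{SWF}
\DeclareMathOperator{\tb}{tb}
\DeclareMathOperator{\rot}{rot}

\title[Knots of shake genus one]{Equivariant Floer cohomology and the slice genus of knots of shake genus one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that knots of $0$-shake genus one can have any positive slice genus, so that no function of the shake genus bounds the slice genus. More precisely, we realise every pair $1\le g\le h$ as the shake genus and slice genus of a topologically slice knot, and every finite list of positive integers as the slice genera of knots with diffeomorphic traces. The lower bounds come from a vanishing argument in the equivariant Seiberg--Witten theory of double branched covers. It detects a twisting operation on bands which leaves the trace unchanged up to concordance.
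\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset S^3$ be a knot, and let $X_K$ be its \emph{trace}, obtained from $B^4$ by attaching a $0$-framed $2$-handle along $K$. The \emph{$0$-shake genus} $\gsh(K)$ is the least genus of a closed connected surface generating $H_2(X_K)$. Any surface bounded by $K$ in $B^4$ can be capped off with the core of the handle, so $\gsh(K)$ is at most the slice genus $g_4(K)$.

Problem 1.41 in Kirby's list~\cite{Kirby} asks whether the two invariants agree. They are hard to separate, because lower bounds for $g_4$ tend to be lower bounds for $\gsh$ as well. Celoria, Golla, and Levine proved this for Heegaard Floer correction terms~\cite[Theorem 1.4]{CG}. Piccirillo~\cite{Piccirillo} found the first knots for which the invariants differ; they have shake genus one and slice genus two. We show that a positive shake genus places no upper bound at all on the slice genus.

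\begin{thm}\label{t:main}
For all integers $1\le g\le h$ there is a topologically slice knot $K$ with
\[
\gsh(K)=g\qquad\text{and}\qquad g_4(K)=h.
\]
\end{thm}

The main case is $g=1$: the slice genus is unbounded among knots whose trace contains a generating torus. Thus any inequality $g_4\le f(\gsh)$ is false, however fast $f$ grows. We know of no earlier example with $\gsh=1$ and $g_4>2$.

A knot which shares its trace with a slice knot is slice. The next result says that this is the only relation among the slice genera of knots with a common trace.

\begin{thm}\label{t:traces}
For any positive integers $h_1,\dots,h_s$ there are topologically slice knots $K_1,\dots,K_s$ with pairwise diffeomorphic traces and $g_4(K_i)=h_i$.
\end{thm}

Both theorems come from knots in $V=S^1\times D^2$ which become trivial in $S^1\times S^2$. For such a pattern we also determine the minimum, over its concordance class, of the \emph{geometric winding number}, that is, of the number of intersections with a meridian disc. This is the counterpart in $V$ of the quantity studied in~\cite{CG}.

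\begin{thm}\label{t:patterns}
For each $k\ge0$ there is a pattern $P\subset V$, isotopic to $S^1\times\{*\}$ in $S^1\times S^2$, with the following properties.
\begin{enumerate}
\item $P$ induces a bijection of the concordance group which fixes $0$ and sends a knot of slice genus $1$ to a knot of slice genus $k+1$.
\item The least geometric winding number of a pattern concordant to $P$ in $V\times[0,1]$ is $2k+1$.
\end{enumerate}
\end{thm}

Our lower bounds use the invariant $q_M$ of Iida and Taniguchi~\cite{IT}. It is built from the equivariant Floer cohomology of Baraglia and Hekmati~\cite{BH}, and is modelled on an invariant of Hendricks, Lipshitz, and Sarkar~\cite{HLS}. The new ingredient is Theorem~\ref{t:twist}. Suppose that a band makes a detour around a loop linking the knot an odd number of times. The theorem says that twisting the \emph{detour} enough raises $q_M$ at least as much as twisting the \emph{band} itself. If the loop is a meridian of $V$, then the detour can be retracted in $S^1\times S^2$, however twisted it is. We can therefore transfer the Bennequin bound for a Legendrian satellite to a satellite by a dualisable pattern.

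Dualisable patterns go back to Brakes~\cite{Brakes} and Gompf--Miyazaki~\cite{GM}, and their relation with traces is due to Miller and Piccirillo~\cite{MP}. Recent work on traces and concordance includes~\cite{DKLT,HW,KM}. Legendrian satellites were used to raise the slice genus by Cochran, Franklin, Hedden, and Horn~\cite{CFHH}, Cochran and Ray~\cite{CR}, and Yasui~\cite{Yasui}. In those constructions the genus is certified by the Bennequin bound, which in that range bounds the shake genus too.

We do not settle the case $g=0$ of Theorem~\ref{t:main}, that is, whether every $0$-shake slice knot is slice. In Section~\ref{ss:compare} we explain why our method cannot do so.

\subsection*{Organisation of the paper}
Section~\ref{sec:prelim} collects facts on patterns, bands, and Legendrian links. In Section~\ref{sec:floer} we review $q_M$ and give a criterion for its genus inequality to be strict. We apply the criterion to twisted bands in Section~\ref{sec:bounds}. In Section~\ref{sec:examples} we construct the patterns and deduce the three theorems above.

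\subsection*{Notation}
Manifolds, embeddings, and concordances are smooth and oriented, unless we call them topological. Floer cohomology has coefficients in $\F=\Z/2\Z$. We write $\bigcirc$ for the unknot, $-K$ for the reversed mirror of $K$, and $\Sigma(L)$ for the double cover of $S^3$ branched over a link $L$. The right-handed trefoil has signature $-2$.

\section{Preliminaries}\label{sec:prelim}

A \emph{pattern} is a knot $P\subset V$, and $P(J)$ is its untwisted satellite with companion $J$. We regard $V$ as one half of $S^1\times S^2$, and call $P$ \emph{dualisable} if it is isotopic there to $S^1\times\{*\}$.

\begin{thm}[\cite{MP}]\label{t:MP}
A dualisable pattern $P$ induces a bijection of the concordance group, and there is a pattern $P^*$ such that $X_{P(J)}\cong X_{P^*(\bigcirc)\#J}$ for every knot $J$. Moreover, if $X_K\cong X_{K'}$ and $K$ is slice, then $K'$ is slice.
\end{thm}

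A concordance from $K$ to $K'$ gives an embedding $X_K\subset X_{K'}$ which is an isomorphism on $H_2$. Hence $\gsh$ is a concordance invariant. If $K$ has a Legendrian representative with $\tb\ge1$, then $X_K$ is Stein, and the adjunction inequality~\cite{AM,LM} gives
\begin{equation}\label{e:stein}
2\gsh(K)-1\ge\tb+|\rot|.
\end{equation}

A \emph{band} for an oriented link $L$ is an embedded rectangle $b$ meeting $L$ exactly in two opposite sides, compatibly with the orientation. Its \emph{core} is the arc joining the midpoints of these sides. We write $L_b$ for the result of the band move, and $b^{(r)}$ for the band obtained by giving $b$ a further $r$ left-handed full twists about its core.

The preimage of $b$ in $\Sigma(L)$ is an annulus, which determines a framed knot $\widetilde b$. The double cover of $S^3\times[0,1]$ branched over the saddle cobordism from $L$ to $L_b$ is obtained from $\Sigma(L)\times[0,1]$ by attaching a $2$-handle along $\widetilde b$; see, for instance,~\cite{AK}. Each full twist in $b$ lifts to two full twists, so passing to $b^{(r)}$ lowers the framing of $\widetilde b$ by $2r$.

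The following fact is standard. For a Legendrian link, $\tb$ and $\rot$ denote the total invariants.

\begin{lemma}\label{l:legendrian}
Let $b$ be a band for a Legendrian link $\Lambda$. For some $r\ge1$, the link $\Lambda_{b^{(r)}}$ has a Legendrian representative $\Lambda'$ with $\tb(\Lambda')=\tb(\Lambda)+1$ and $\rot(\Lambda')=\rot(\Lambda)$.
\end{lemma}

\begin{proof}
Legendrian Reidemeister I moves create a downward right cusp near one end of $b$ and an upward left cusp near the other. Move the ends of $b$ to these cusps. Approximate the core by a Legendrian arc whose front leaves the first cusp to the right and reaches the second from the left. Replace this front by two nearby vertical translates, joined to the branches of the two cusps. Call the result $\Lambda'$.

The two translates are oppositely oriented. Hence the crossings that they create with $\Lambda$, or near a self-crossing of the arc, cancel in pairs. Each cusp of the arc gives one positive crossing, one upward cusp, and one downward cusp, so it contributes nothing to $\tb$ or $\rot$. As one upward and one downward cusp of $\Lambda$ have disappeared, $\Lambda'$ has the required invariants.

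The translates bound a band with the same core as $b$, which therefore differs from $b$ by full twists. Each zigzag added to the arc inserts a left-handed full twist. After adding enough zigzags, the band is $b^{(r)}$ with $r\ge1$.
\end{proof}

\section{Seiberg--Witten Floer cohomology}\label{sec:floer}

To a \spinc rational homology sphere $(Y,\ft)$, Manolescu~\cite{Man03} associates a stable homotopy type $\SWF(Y,\ft)$, with rational gradings and a circle action. We forget this action except in the proof of Lemma~\ref{l:local}. A \spinc cobordism $(W,\fs)$ from $Y_0$ to $Y_1$ with $b_1(W)=0$ induces a stable map~\cite{Man03,Kha}
\[
\Psi_{W,\fs}\colon\Sigma^{(c_1(\fs)^2-\sigma(W))/4}\,\SWF(Y_0)\longrightarrow\Sigma^{b^+(W)}\,\SWF(Y_1).
\]
The ends may be empty or disconnected, in which case one takes smash products. We use the following two properties.

\begin{enumerate}
\item[(I)] If $N\subset\operatorname{int}W$ is a connected codimension-zero submanifold bounded by a rational homology sphere, then $\Psi_W$ is, up to suspension, the composite of $\mathrm{id}\wedge\Psi_N$ and $\Psi_{W\setminus\operatorname{int}N}$~\cite{Man07,KLS}. In particular, $\Psi_W$ is unchanged by summing with $\CPb$, when $c_1$ evaluates to $\pm1$ on the exceptional sphere.
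\item[(II)] If $Y$ is a lens space, then $\SWF(Y,\ft)$ is a sphere, of some dimension $d\in\mathbb{Q}$. If $(Y,\ft)$ bounds a negative definite $(N,\fs)$ with $b_1(N)=0$, then $(c_1(\fs)^2-\sigma(N))/4\le d$~\cite{Man03}.
\end{enumerate}

The next lemma is a form of the adjunction inequality for spheres; the proof follows~\cite[Section 8]{Man07}.

\begin{lemma}\label{l:vanish}
If $W$ contains an embedded sphere $F$ with $F\cdot F=-p<0$ and $|\langle c_1(\fs),F\rangle|>p$, then $\Psi_{W,\fs}$ is null-homotopic.
\end{lemma}

\begin{proof}
Let $N$ be a tubular neighbourhood of $F$, let $j=\langle c_1(\fs),F\rangle$, and write $\SWF(\partial N,\fs|_{\partial N})=S^d$. Then $\Psi_N$ is a stable map $S^{(1-j^2/p)/4}\to S^d$. Changing $j$ by a multiple of $2p$ does not affect the \spinc structure on $\partial N$. So we may apply (II) with some $j'$ satisfying $|j'|\le p$, and obtain
\[
d\ge\tfrac14(1-j'^2/p)>\tfrac14(1-j^2/p).
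\]
Hence $\Psi_N$ is null-homotopic, and by (I) so is $\Psi_{W,\fs}$.
\end{proof}

Now let $K$ be a knot. Give $\Sigma(K)$ its unique spin structure, and let $G=\Z/2\Z$ be the covering group. The action of $G$ lifts to the spinor bundle in two ways, which are exchanged by charge conjugation. After choosing a lift and an invariant metric, the constructions above become $G$-equivariant~\cite{BH}. The graded module
\[
M(K)=\widetilde H^*_G\big(\SWF(\Sigma(K));\F\big)
\]
over $H^*(BG;\F)=\F[Q]$, where $\deg Q=1$, is independent of the choices. By the Gysin sequence,
\begin{equation}\label{e:gysin}
\ker\Big(M(K)\to\widetilde H^*\big(\SWF(\Sigma(K));\F\big)\Big)=Q\cdot M(K).
\end{equation}

\begin{thm}[{\cite[Theorems 1.10 and 1.16]{IT}}]\label{t:IT}
The module $M(K)$ has rank one. Let $m(K)$ be the least degree of a homogeneous non-torsion element, and set
\[
q_M(K)=m(-K)-\tfrac34\sigma(K).
\]
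Then $q_M$ is a concordance homomorphism to $\Z$, it satisfies $q_M\le g_4$, and equality holds for positive torus knots.
\end{thm}

As Livingston observed~\cite{Livingston}, the last three properties imply the slice--Bennequin inequality: for every Legendrian representative of $K$,
\begin{equation}\label{e:bennequin}
2q_M(K)-1\ge\tb+|\rot|.
\end{equation}
Since $q_M(K)=-q_M(-K)$, we also have
\begin{equation}\label{e:qm}
q_M(K)=-m(K)-\tfrac34\sigma(K).
\end{equation}

Let $S\subset S^3\times[0,1]$ be a connected cobordism of genus $g$ from $K_0$ to $K_1$, and let $W_S$ be its double branched cover. This manifold has a unique spin structure, and
\[
b_1(W_S)=0,\qquad b_2(W_S)=2g,\qquad\sigma(W_S)=\sigma(K_1)-\sigma(K_0).
\]
The generator of $G$ acts by $-1$ on $H^2(W_S;\R)$. The map $\Psi_{W_S}$ for the spin structure is equivariant~\cite{BH}. It induces an $\F[Q]$-linear map $\Psi_S^*\colon M(K_1)\to M(K_0)$, which lifts the induced map in ordinary cohomology and has degree
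\begin{equation}\label{e:degree}
b^+(W_S)+\tfrac14\sigma(W_S)=g+\tfrac34\big(\sigma(K_1)-\sigma(K_0)\big).
\end{equation}

The following property underlies the genus bound of~\cite{IT}. We include a derivation from the rank-one statement.

\begin{lemma}\label{l:local}
The map $\Psi_S^*$ becomes an isomorphism after inverting $Q$.
\end{lemma}

\begin{proof}
Fix an invariant metric and a lift of the action on $W_S$. Let $Z_i$ be the $G$-fixed part of the metric-dependent Floer spectrum of $\Sigma(K_i)$. As $G$ fixes no non-zero vector in $H^+(W_S)$, the map $\Psi_{W_S}$ restricts to an $S^1$-equivariant map $f\colon\Sigma^{2a}Z_0\to Z_1$ which is a homotopy equivalence on $S^1$-fixed sets. Here $a$ is the complex dimension of the invariant part of the index of the Dirac operator. By the localisation theorem for $G$, it suffices to show that $f$ is an isomorphism in mod $2$ cohomology.

The same theorem and Theorem~\ref{t:IT} show that $Z_i$ has the mod $2$ cohomology of a sphere, say of dimension $d_i$. Its $S^1$-equivariant cohomology is then free of rank one over $H^*(BS^1;\F)=\F[U]$. The circle actions are semifree, so $f^*$ is an isomorphism after inverting $U$. Hence $d_1\ge d_0+2a$. If equality holds, $f^*$ is an isomorphism in $S^1$-equivariant cohomology, and so in ordinary cohomology.

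The reversed cobordism, with the same metric and lift, gives $d_0\ge d_1+2\bar a$. The sum $a+\bar a$ is the invariant part of the Dirac index on the double of $W_S$. The double has signature zero and its fixed surface has self-intersection zero, so $a+\bar a=0$ by the equivariant index theorem. Both inequalities are therefore equalities.
\end{proof}

We can now improve the genus inequality by one, using the familiar principle that a map which vanishes in cohomology raises filtration.

\begin{prop}\label{p:strict}
If $\Psi_{W_S}$ is non-equivariantly null-homotopic, then
\[
q_M(K_1)\le q_M(K_0)+g-1.
\]
\end{prop}

\begin{proof}
Let $x\in M(K_1)$ be a non-torsion element of degree $m(K_1)$. By Lemma~\ref{l:local}, $\Psi_S^*x$ is non-torsion. By hypothesis its image in ordinary cohomology vanishes, so~\eqref{e:gysin} gives $\Psi_S^*x=Qy$ for some homogeneous $y$. The element $y$ is non-torsion too, and by~\eqref{e:degree}
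\[
m(K_0)\le\deg y=m(K_1)+g+\tfrac34\big(\sigma(K_1)-\sigma(K_0)\big)-1.
\]
The statement follows from~\eqref{e:qm}.
\end{proof}

\section{Bounds on the slice genus}\label{sec:bounds}

This section is devoted to the comparison between two ways of twisting a band. Let $L\subset S^3$ be a $2$-component link, and let $b$ be a band joining its two components. Let $\Delta$ be an embedded disc, disjoint from $L$, which cuts across $b$ twice and meets its core with opposite signs. The portion of the core between the two intersection points, closed up by an arc in $\Delta$, is a loop in $S^3\setminus L$. We call $\Delta$ \emph{odd} if this loop has odd total linking number with $L$.

Write $b[\Delta,n]$ for the band obtained from $b$ by cutting along $\Delta$ and inserting $n$ left-handed full twists. This twists the two passages of $b$ through $\Delta$ around each other.

\begin{thm}\label{t:twist}
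If $\Delta$ is odd and $2n>r\ge1$, then
\[
q_M\big(L_{b[\Delta,n]}\big)\ge q_M\big(L_{b^{(r)}}\big).
\]
\end{thm}

The condition on $n$ does not involve $L$, which will allow us to treat many bands independently.

Set $b_-=b[\Delta,n]$ and $b_+=b^{(r)}$. Let $S$ be the cobordism from $L_{b_-}$ to $L_{b_+}$ which first undoes the band move along $b_-$ and then performs the one along $b_+$. It is connected and has genus one. With $Y=\Sigma(L)$, the cover $W_S$ is obtained from $Y\times[-1,1]$ by attaching $2$-handles along the framed knots $\widetilde b_\pm\subset Y\times\{\pm1\}$.

\begin{lemma}\label{l:sphere}
The manifold $W_S\#2n\CPb$ contains an embedded sphere of self-intersection $-2r$ which has algebraic intersection $\pm2$ with each of the $2n$ exceptional spheres.
\end{lemma}

\begin{proof}
Since $\Delta$ misses $L$, it lifts to two disjoint discs $\Delta_1,\Delta_2\subset Y$. We first compute their intersections with $\widetilde b$. Orient the core of $b$, and call its lifts $\beta_1$ and $\beta_2$. These arcs have the same endpoints, so $\widetilde b=\beta_1-\beta_2$. The core crosses $\Delta$ once positively and once negatively. Number the discs so that the positive crossing of $\beta_i$ lies on $\Delta_i$. As $\Delta$ is odd, the negative crossing of $\beta_i$ lies on the other disc. Therefore
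\begin{equation}\label{e:two}
\widetilde b\cdot\Delta_1=2,\qquad\widetilde b\cdot\Delta_2=-2.
\end{equation}
The framed knot $\widetilde b_-$ is obtained from $\widetilde b$ by $n$ left-handed full twists along each $\Delta_i$, so it also satisfies~\eqref{e:two}.

Attach $(-1)$-framed $2$-handles to $Y\times[-1,1]$ along the boundaries of $n$ parallel copies of each $\Delta_i\subset Y\times\{1\}$. The result is $(Y\times[-1,1])\#2n\CPb$, and its upper boundary is identified with $Y$ by blowing down. This identification inserts $n$ right-handed full twists along each $\Delta_i$. So the annulus $\widetilde b_-\times[-1,1]$, with its product framing, runs from the framed knot $\widetilde b_-$ at the bottom to the framed knot $\widetilde b$ at the top. Each exceptional sphere is the union of the core of a new handle and a pushed-in copy of some $\Delta_i$. By~\eqref{e:two}, it has algebraic intersection $\pm2$ with the annulus.

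The knot $\widetilde b_+$ is $\widetilde b$ with its framing lowered by $2r$. Capping off the annulus with the cores of the handles attached along $\widetilde b_-$ and $\widetilde b_+$ gives the required sphere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:twist}]
Let $F$ be the sphere of Lemma~\ref{l:sphere}. Extend the spin structure of $W_S$ to a \spinc structure $\fs$ on $W_S\#2n\CPb$ whose first Chern class evaluates to $\pm1$ on each exceptional sphere. We choose the signs so that each summand contributes $+2$ to $\langle c_1(\fs),F\rangle$. Then
\[
\langle c_1(\fs),F\rangle=4n>2r=-F\cdot F.
\]
By Lemma~\ref{l:vanish} the map of the blown-up cobordism is null-homotopic, and by (I) so is $\Psi_{W_S}$. This is a non-equivariant statement, so neither the blow-ups nor $\fs$ need to be invariant under $G$. Proposition~\ref{p:strict} with $g=1$ now gives $q_M(L_{b_+})\le q_M(L_{b_-})$.
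\end{proof}

\section{Examples}\label{sec:examples}

We will deduce the results of the introduction from the following statement.

\begin{thm}\label{t:general}
Let $J$ be a knot with a Legendrian representative having $\tb=0$ and rotation number $\rho$. For each $k\ge0$ there is a dualisable pattern $P$, meeting a meridian disc in $2k+1$ points, such that $P(\bigcirc)$ is ribbon and
\[
k+\frac{|\rho|+1}2\;\le\;q_M(P(J))\;\le\;g_4(P(J))\;\le\;k+g_4(J).
\]
\end{thm}

\subsection{The patterns}
Choose disjoint arcs $a_1,\dots,a_k$ in the interior of $D^2\setminus\{0\}$. In $V$, consider the core $C=S^1\times\{0\}$, the annuli $A_i=S^1\times a_i$, and the oriented link
\[
L_k=C\cup\partial A_1\cup\dots\cup\partial A_k.
\]
It consists of $2k+1$ parallel cores, $k$ of which are oriented backwards. We fuse them with $2k$ bands, placed over disjoint intervals $I_1,\dots,I_k,I'_1,\dots,I'_k\subset S^1$.

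In $I'_i\times D^2$ choose a band $d_i$ from $C$ to one component of $\partial A_i$, otherwise disjoint from $C$ and from all the annuli.

Let $\mu\subset D^2$ be a circle close to $\partial D^2$, enclosing $0$ and all the arcs. Let $R_i\subset D^2$ be a narrow strip from the middle of $a_i$ to $\mu$, otherwise disjoint from $0$ and from the arcs. Slide $a_i$ over $\mu$ along $R_i$, and call the result $a_i'$. This embedded arc follows the first half of $a_i$, goes out along one side of $R_i$, runs around $\mu$, comes back along the other side, and follows the second half of $a_i$. Set
\[
b_i=I_i\times a_i'.
\]
This is a band joining the two components of $\partial A_i$. Finally, let $\Delta_i$ be a small disc in $V$ which cuts across $I_i\times R_i$ and contains a cross-section of it in its interior. It meets $b_i$ twice, and misses $C$, the annuli, and the other bands.

Given positive integers $n_i$ and $s_i$, let $P$ be the knot obtained from $L_k$ by the band moves along
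\begin{equation}\label{e:bands}
b_i[\Delta_i,n_i]\quad\text{and}\quad d_i^{(s_i)},\qquad i=1,\dots,k.
\end{equation}

\begin{lemma}\label{l:dual}
For all choices of $n_i$ and $s_i$, the pattern $P$ is dualisable, $P(\bigcirc)$ is ribbon, and $g_4(P(J))\le k+g_4(J)$ for every knot $J$.
\end{lemma}

\begin{proof}
In $S^2$, the circle $\mu$ bounds a disc $E$ which misses $0$ and the arcs. The arc $a_i'$ is obtained by pushing $a_i$ across the disc $R_i\cup E$. Hence $b_i$ is obtained by pushing the band $I_i\times a_i$ across the ball $B_i=I_i\times(R_i\cup E)\subset S^1\times S^2$.

Twisting along $\Delta_i$ twists the neck of $B_i$, and produces another embedded ball. The new ball meets $A_i$ in the same rectangle as before, and misses $C$, the other annuli, and the other bands. Pushing back across it gives an isotopy of bands from $b_i[\Delta_i,n_i]$ to $I_i\times a_i$.

The band move along $I_i\times a_i$ turns $\partial A_i$ into the boundary of the disc $(S^1\setminus\operatorname{int}I_i)\times a_i$. So, in $S^1\times S^2$, the knot $P$ is a band sum of $C$ with the boundaries of $k$ disjoint discs, and the interiors of these discs miss $C$ and the bands $d_i^{(s_i)}$. It is therefore isotopic to $C$.

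The link $L_k(\bigcirc)$ is an unlink of $2k+1$ components, and $P(\bigcirc)$ is obtained from it by $2k$ fusions. Hence $P(\bigcirc)$ is ribbon.

Finally, $L_k(J)$ bounds in $B^4$ the disjoint union of $k$ annuli and a surface of genus $g_4(J)$. Adding the $2k$ bands gives a connected surface of genus $k+g_4(J)$ bounded by $P(J)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:general}]
Embed $V$ as a neighbourhood of $J$, with the Seifert framing. Let $\Lambda$ be the given Legendrian representative. As $\tb(\Lambda)=0$, we obtain a Legendrian representative of $L_k(J)$ by taking $2k+1$ vertical translates of the front of $\Lambda$ and reversing $k$ of them. It has $\tb=0$ and $\rot=\rho$.

Apply Lemma~\ref{l:legendrian} to the $2k$ bands $b_i$ and $d_i$, one after another. This yields positive integers $r_i$ and $s_i$ with the following property: the knot $K_0$ obtained from $L_k(J)$ using the bands $b_i^{(r_i)}$ and $d_i^{(s_i)}$ has a Legendrian representative with $\tb=2k$ and $\rot=\rho$. By~\eqref{e:bennequin},
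\begin{equation}\label{e:start}
q_M(K_0)\ge k+\frac{|\rho|+1}2.
\end{equation}

Let $P$ be the pattern given by~\eqref{e:bands} with these $s_i$ and with $n_i=r_i$. For $1\le i\le k$, let $K_i$ be the knot obtained from $K_{i-1}$ by replacing the band $b_i^{(r_i)}$ with $b_i[\Delta_i,r_i]$. Thus $K_k=P(J)$.

Omitting this band altogether leaves a $2$-component link $L$, whose components are joined by $b_i$. We claim that $\Delta_i$ is odd for $(L,b_i)$. The loop determined by $\Delta_i$ is isotopic, in the complement of $L$, to $\{\theta\}\times\mu$ with $\theta\in I_i$. This circle has total linking number $\pm1$ with $L_k(J)$. Band moves away from the circle do not change that number, which proves the claim.

Theorem~\ref{t:twist} therefore gives $q_M(K_i)\ge q_M(K_{i-1})$ for each $i$. Together with~\eqref{e:start}, this is the lower bound on $q_M(P(J))$. A meridian disc away from the bands meets $P$ in $2k+1$ points, and the remaining assertions are Lemma~\ref{l:dual} and Theorem~\ref{t:IT}.
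\end{proof}

\subsection{Realising the genera}
Let $D$ be the positive untwisted Whitehead double of the right-handed trefoil. It has genus one, it is topologically slice~\cite{FQ}, and it has a Legendrian representative with $\tb=1$ and $\rot=0$~\cite{Rudolph}.

Let $D_g$ be the connected sum of $g\ge1$ copies of $D$. It has a Legendrian representative with $\tb=2g-1$ and $\rot=0$, so~\eqref{e:stein} and~\eqref{e:bennequin} give
\[
\gsh(D_g)=q_M(D_g)=g_4(D_g)=g.
\]
After $2g-1$ stabilisations of the same sign we have $\tb=0$ and $|\rot|=2g-1$. Let $P_{g,k}$ be the pattern that Theorem~\ref{t:general} provides for $J=D_g$. The two bounds in that theorem coincide, so
\begin{equation}\label{e:sharp}
q_M(P_{g,k}(D_g))=g_4(P_{g,k}(D_g))=g+k.
\end{equation}
The knot $P_{g,k}(D_g)$ is topologically concordant to the ribbon knot $P_{g,k}(\bigcirc)$, and hence is topologically slice. The knot $P_{g,k}^*(\bigcirc)$ has the same trace as $P_{g,k}(\bigcirc)$, so it is slice by Theorem~\ref{t:MP}.

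\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $P=P_{g,h-g}$ and $K=P(D_g)$. Then $K$ is topologically slice, and $g_4(K)=h$ by~\eqref{e:sharp}. By Theorem~\ref{t:MP}, $K$ has the same trace as $P^*(\bigcirc)\#D_g$, which is concordant to $D_g$. Hence $\gsh(K)=\gsh(D_g)=g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:traces}]
Let $P_i=P_{1,h_i-1}$, and let $T_i$ be the slice knot $P_i^*(\bigcirc)$. Let $J_i$ be the connected sum of $D$ and of all the $T_j$ with $j\ne i$, and set $K_i=P_i(J_i)$. By Theorem~\ref{t:MP}, every $K_i$ has the same trace as $D\#T_1\#\cdots\#T_s$. Since $J_i$ is concordant to $D$, the knot $K_i$ is concordant to $P_i(D)$. It is therefore topologically slice, and $g_4(K_i)=h_i$ by~\eqref{e:sharp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:patterns}]
Take $P=P_{1,k}$. Part (1) follows from Theorem~\ref{t:MP}, Lemma~\ref{l:dual}, and~\eqref{e:sharp}.

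For (2), we know that $P$ meets a meridian disc in $2k+1$ points. Suppose that $P'$ is concordant to $P$ and meets a meridian disc transversely in $2j+1$ points. Join $j$ pairs of points of opposite signs by disjoint arcs in the disc. Band moves along these arcs give a link $P''\subset V$ which meets a meridian disc once, so that $P''(D)=P''(\bigcirc)\#D$. Performing the band moves and then undoing them gives a cobordism of genus $j$ from $P'(D)$ to $P'(\bigcirc)\#D$. These two knots are concordant to $P(D)$ and to $D$ respectively. Hence $k+1\le1+j$.
\end{proof}

\subsection{Comparing with other bounds}\label{ss:compare}
Let $K=P_{1,h-1}(D)$, so that $\gsh(K)=1$ and $g_4(K)=h$. No topological concordance invariant distinguishes $K$ from the unknot. The correction-term bound of~\cite[Theorem 1.4]{CG} is at most $1$, because it bounds $\gsh(K)$. Hayden, Mark, and Piccirillo~\cite{HMP} showed that the invariant $\nu$ is determined by the trace, so $\nu(K)=\nu(D)=1$ and $\tau(K)\le1$. Since $\tau$ also satisfies~\eqref{e:bennequin}, it follows that Theorem~\ref{t:twist} fails with $\tau$ in place of $q_M$. The step that is special to branched covers is~\eqref{e:two}: two passages of the band that are antiparallel in $S^3$ become parallel in $\Sigma(L)$.

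The invariant $q_M$ is additive, and it bounds the genus of surfaces in any homology $4$-ball with boundary $S^3$~\cite[Theorem 1.11]{IT}. So $K$ has stable slice genus $h$, and it bounds no surface of genus less than $h$ in any such ball. The situation in genus zero is different. If $X_{K'}$ contains a generating sphere, then surgery on the sphere followed by a $2$-handle attachment along a meridian shows that $K'$ is slice in a homology ball. In particular $q_M(K')=0$, so $q_M$ cannot decide whether $0$-shake slice knots are slice.

Our examples come within one double point of that case. The trace of $K$ contains $X_D$, carrying its second homology, and $D$ has unknotting number one. So $H_2(X_K)$ is generated by an immersed sphere with a single double point, although the slice genus of $K$ is arbitrarily large.

\end{document}
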